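\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newenvironment{pfof}[1]{\noindent{\bf Proof of #1:}}{\hfill$\Box$\medskip}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}{Open Problem}

\begin{document}

\title{Three-Dimensional Diameter Graphs\\ and Reuleaux Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diameter graph of a finite point set joins the pairs at maximum
distance. In three dimensions such a graph is known to embed in the
projective plane with precisely its odd cycles one-sided. We prove the
converse: every graph with such an embedding and at least one edge is a
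diameter graph in $\R^3$. These graphs can therefore be recognized in
polynomial time. We deduce that every $3$-connected, strongly self-dual
planar graph is the graph of a Reuleaux polyhedron, as conjectured by
Montejano, Pauli, Raggi and Rold\'an-Pensado. We also show that the
realization space of an extremal diameter graph depends only on its number
of vertices and its odd girth, and is a cell when the graph has a triangle.
The main proof adapts the inductive method by which Haas et al.\ realized
planar Laman graphs as pointed pseudo-triangulations.
\end{abstract}

\section{Introduction}

This paper uses tools from combinatorial rigidity to answer a question in
the geometry of distances: {\it which graphs are formed by the diameters of
a finite set of points in $\R^3$?} The answer is purely topological. We also
determine the combinatorial types of the sets with the largest possible
number of diameters and of the associated {\it Reuleaux polyhedra}, and we
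study their spaces of realizations.

\topic{Novelty.} Earlier work on three-dimensional diameter graphs provides
necessary conditions, families of examples, and numerical realizations of
small cases. We show that one of the known necessary conditions is
sufficient. As far as we know, this is the first combinatorial
characterization of the class. It also gives an analogue of Steinitz's
theorem for Reuleaux polyhedra.

\topic{Proof Techniques and Algorithmic Results.} Haas et al.~\cite{haas}
showed that planar Laman graphs have embeddings in which every vertex is
{\it pointed}: its edges lie in an open half-plane. Their inductive proof
builds the graph by Henneberg steps which respect its faces, and then
carries out each step geometrically. We follow this plan on the projective
plane. Every vertex of a diameter graph is pointed, and it turns out that
its realizations carry no self-stress. This lets us split a vertex
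and then restore all edge lengths by a small motion of the whole
configuration. The invariant of the induction is a prescribed orientation
for every three edges at a vertex. It plays the part that the labeling of
big and small angles plays in~\cite{haas}. The resulting recognition
algorithm needs only planarity tests and $2$-satisfiability.

\topic{Diameter Graphs and Reuleaux Polyhedra.} A {\it realization} of a
finite simple graph $G=(V,E)$ is an injective map $v\mapsto p_v\in\R^3$ with
\[
|p_u-p_v|=1\ \mbox{ if } uv\in E,\qquad |p_u-p_v|<1\ \mbox{ if } uv\notin E .
\]
A {\it diameter graph in $\R^3$} is a graph with at least one edge which has
a realization. A {\it parity embedding} of $G$ is an embedding in the
projective plane $\PP$ in which a cycle is one-sided if and only if its
length is odd.

Intersect the closed unit balls centered at the points of a realization. If
the vertices of this body, that is, its points on three or more of the
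spheres, are exactly the centers, the body is a {\it Reuleaux polyhedron}.
Each vertex then has an opposite facet, on the sphere centered at it.
Accordingly, a $3$-connected plane graph is called {\it strongly self-dual}
if it comes with a bijection $\tau$ from vertices to faces such that
\[
v\notin\tau(v),\qquad u\in\tau(v)\iff v\in\tau(u).
\]

\topic{Historical Perspective.} A set of $n$ points in the plane has at most
$n$ diameters~\cite{hp}. V\'azsonyi conjectured the bound $2n-2$ in space
(see~\cite{erdos}), and it was proved by Gr\"unbaum~\cite{grunbaum},
Heppes~\cite{heppes} and Straszewicz~\cite{stras}. Sets and graphs with
$n\ge4$ which attain it are called {\it extremal}. Dol'nikov~\cite{dolnikov}
showed that any two odd cycles of a diameter graph in $\R^3$ meet.
Swanepoel~\cite{swanepoel} and Perlstein and Pinchasi~\cite{pp} found the
topological reason for both facts, which is the existence of a parity
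embedding. This is the ``only if'' half of our Main Theorem.

Kupitz, Martini and Perles~\cite{kmp} characterized the extremal sets
geometrically, through the intersection of the balls centered at them, and
described the self-duality of that body. Reuleaux polyhedra are the starting
point for constructions of bodies of constant width~\cite{sallee,mr}.
Montejano, Pauli, Raggi and Rold\'an-Pensado~\cite{mprr} conjectured that
every $3$-connected strongly self-dual plane graph comes from one. They
found numerical realizations up to $14$ vertices. In general they obtained a
non-injective map with the required unit distances, by sending the vertices
to the corners of a regular tetrahedron. An inductive construction of these
graphs appears in~\cite{bracho}, and their relation to Borsuk's problem is
studied in~\cite{lor}. For intersections of unit balls with no self-duality
requirement, an analogue of Steinitz's theorem was proved in~\cite{aln}.

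\topic{Main Result.}

\begin{theorem}{\bf (Main Theorem)}\label{thm:main}
A graph with at least one edge is a diameter graph in $\R^3$ if and only if
it has a parity embedding in the projective plane.
\end{theorem}

A {\it generalized thrackle} is a drawing in the plane in which any two
edges meet an odd number of times, counting proper crossings and a common
endpoint. A connected graph has such a drawing exactly when it has a parity
embedding (\cite{lps} for bipartite graphs, \cite{cn} for the others).
This gives:

\begin{cor}
For a connected graph $G$ with at least one edge, the following are
equivalent:
\begin{itemize}
\item[(i)] $G$ is a diameter graph in $\R^3$;
\item[(ii)] $G$ has a parity embedding;
\item[(iii)] $G$ can be drawn as a generalized thrackle.
\end{itemize}
\end{cor}

In the extremal case the embedding can be prescribed
(Theorem~\ref{thm:quad}), and this settles the conjecture of~\cite{mprr}.

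\begin{theorem}\label{thm:reuleaux}
Every $3$-connected strongly self-dual plane graph is the graph of a
Reuleaux polyhedron in which $\tau(v)$ is the facet opposite to $v$, for
every vertex $v$.
\end{theorem}

Finally, Theorem~\ref{thm:spaces} reduces the realization spaces of all
extremal graphs to a single space for each value of the odd girth.

\topic{Organization.} Section~\ref{sec:prelim} introduces rotation systems
and derives the consequences of pointedness. Section~\ref{sec:main} contains
the induction, the proof of the Main Theorem and the recognition algorithm.
Reuleaux polyhedra are treated in Section~\ref{sec:reuleaux} and realization
spaces in Section~\ref{sec:spaces}. Section~\ref{sec:open} lists what remains
open.

\section{Preliminaries}\label{sec:prelim}

\topic{Lifts and Rotations.} The {\it bipartite double} $\tilde G$ of $G$
has two vertices $v^+,v^-$ for each vertex $v$, and two edges $u^+v^-$,
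$u^-v^+$ for each edge $uv$. A cycle of $G$ lifts to a closed walk of the
same length in $\tilde G$ exactly when it is even. Hence an embedding in
$\PP$ is a parity embedding exactly when its preimage on the sphere is a
copy of $\tilde G$, with $v^+$ and $v^-$ antipodal. We always fix such a
labeling of the preimage.

The {\it rotation} $\rho_v$ is the counter-clockwise (ccw) cyclic order of
the neighbors of $v$, read around $v^+$. We write $\rho_v(a)$ for the
successor of $a$. The antipodal map reverses orientation, so the ccw order
around $v^-$ is the reverse of $\rho_v$. In particular, a closed walk
$w^-a^+v^-b^+$ runs ccw around a face exactly when
\begin{equation}\label{eq:face}
\rho_a(v)=w,\qquad \rho_v(a)=b,\qquad \rho_b(w)=v,\qquad \rho_w(b)=a .
\end{equation}

\topic{Odd Quadrangulations.} An {\it odd quadrangulation} is a simple
non-bipartite graph embedded in $\PP$ so that every face is a disk bounded
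by a $4$-cycle. Since the faces are even, the parity of length defines a
homomorphism $\pi_1(\PP)\to\mathbb{Z}/2$. It is non-zero, so the embedding
is a parity embedding. All degrees are at least $2$. By Euler's formula, an
odd quadrangulation with $n$ vertices has $2n-2$ edges and $n-1$ faces. Thus
$n\ge4$, and for $n=4$ the graph is $K_4$.

\begin{lemma}\label{lem:count}
In a graph with a parity embedding, any $k\ge2$ vertices span at most $2k-2$
edges. If the graph has $n\ge4$ vertices and $2n-2$ edges, the embedding is
an odd quadrangulation.
\end{lemma}

\begin{pf}
A simple bipartite plane graph on $2k$ vertices has at most $4k-4$ edges.
Applied to the lift, this gives the first statement. If there are $2n-2$
edges, then no vertex has degree below $2$, as its removal would violate the
count. The lift attains the planar bound, so it is connected and its faces
are bounded by $4$-cycles. The antipodal map has no fixed point, so it
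preserves no face. A face $w^-a^+v^-b^+$ therefore projects to a disk, and
$w,a,v,b$ are distinct. The graph is not bipartite because its double is
connected.
\end{pf}

\topic{Pointedness.} Let $p$ be a realization of $G$. For an edge $vw$ let
$u_{vw}=p_w-p_v$, a unit vector. Expanding $|y-p_w|^2$ shows that every
point $y$ with $|y-p_w|\le1$ satisfies
\begin{equation}\label{eq:basic}
\ip{u_{vw}}{y-p_v}\ \ge\ \tfrac12|y-p_v|^2 ,
\end{equation}
with equality exactly when $|y-p_w|=1$. Let $\Pi_v$ be the set of unit
vectors in the convex cone spanned by the vectors $u_{vw}$ at $v$. The next
two lemmas are essentially Swanepoel's argument~\cite{swanepoel}. We include
the proofs because we need the rotations they produce.

\begin{lemma}\label{lem:cones}
In any realization:
\begin{itemize}
\item[(i)] The sets $\Pi_v$ are pairwise disjoint, and each lies in an open
hemisphere.
\item[(ii)] $\Pi_v\cap(-\Pi_w)$ is $\{u_{vw}\}$ if $vw$ is an edge, and is
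empty otherwise.
\item[(iii)] If $u_{vw}$ lies in the cone spanned by the other edge vectors
at $v$, then $w$ has degree $1$.
\end{itemize}
\end{lemma}

\begin{pf}
Let $\xi=\sum_z\lambda_zu_{vz}\in\Pi_v$ with all $\lambda_z\ge0$. Then
$s=\sum_z\lambda_z\ge1$. For every vertex $x$, (\ref{eq:basic}) gives
\[
\ip{\xi}{p_x-p_v}\ge \tfrac s2|p_x-p_v|^2 .
\]
So $p_v$ is the unique point of the realization minimizing
$\ip{\xi}{\cdot}$, and (i) follows. The same inequality shows that the point
$y=p_v+\xi$ satisfies
\begin{equation}\label{eq:inside}
|y-p_x|^2\le 1-(s-1)|p_x-p_v|^2\le 1\quad\mbox{for all } x .
\end{equation}
In case (iii) we can take $\xi=u_{vw}$ with $s>1$. Then $y=p_w$, and
(\ref{eq:inside}) shows that $w$ has no neighbor besides $v$.

For (ii), suppose that also $-\xi\in\Pi_w$. By (\ref{eq:inside}) we may
apply (\ref{eq:basic}) to $y$ and the edges at $w$, which gives
$\ip{-\xi}{y-p_w}\ge0$. This says $\ip{\xi}{p_w-p_v}\ge1$. As
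$|p_w-p_v|\le1$, we get $p_w-p_v=\xi$. Conversely, $u_{vw}=-u_{wv}$ lies in
both sets when $vw$ is an edge.
\end{pf}

We call a realization {\it compatible} with a parity embedding if
\begin{equation}\label{eq:compatible}
\det(u_{va},u_{vb},u_{vc})>0
\end{equation}
whenever $a,b,c$ are distinct neighbors of $v$ which appear in this cyclic
order in $\rho_v$.

\begin{lemma}\label{lem:embed}
A graph with a realization $p$ has a parity embedding. If all degrees are at
least $2$, the embedding can be chosen so that $p$ is compatible with it.
\end{lemma}

\begin{pf}
A vertex of degree $0$ or $1$ can be added to any parity embedding, so we
may assume that all degrees are at least $2$. By
Lemma~\ref{lem:cones}(i) and (iii), $\Pi_v$ is a geodesic arc or a convex
spherical polygon, and its corners are exactly the vectors $u_{vw}$. Place
$v^+$ in its relative interior and $v^-$ at the antipode. Draw $v^+w^-$ as
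the geodesic from $v^+$ to $u_{vw}$ in $\Pi_v$, followed by the geodesic
from $u_{vw}$ to $w^-$ in $-\Pi_w$. By parts (i) and (ii) this is a
centrally symmetric embedding of $\tilde G$. The rotation $\rho_v$ is the
ccw order of the corners of $\Pi_v$, which is (\ref{eq:compatible}).
\end{pf}

In particular, every extremal set is a compatible realization of an odd
quadrangulation.

\begin{lemma}{\bf (Independence)}\label{lem:indep}
At every realization, the map $q\mapsto(|q_u-q_v|^2)_{uv\in E}$ has a
surjective differential.
\end{lemma}

\begin{pf}
Otherwise there is a self-stress: numbers $\omega_{vw}=\omega_{wv}$ on the
edges, not all zero, with $\sum_w\omega_{vw}u_{vw}=0$ at every $v$. The
edges with $\omega\ne0$ form a graph with all degrees at least $2$. By
Lemmas~\ref{lem:embed} and~\ref{lem:count} it has a vertex $v$ of degree $2$
or $3$. By Lemma~\ref{lem:cones}(i) both signs occur at $v$, so some sign
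occurs on a single edge $vw$. Then $u_{vw}$ lies in the cone of the other
edge vectors, contradicting Lemma~\ref{lem:cones}(iii).
\end{pf}

\section{Main Result: Inductive Proof via Vertex Splitting}\label{sec:main}

We prove the Main Theorem in the following form.

\begin{theorem}\label{thm:quad}
Every odd quadrangulation has a compatible realization.
\end{theorem}

Lemma~\ref{lem:fill} reduces the Main Theorem to this statement. The
topological lemma then supplies an inductive construction, and the geometric
lemma performs one step of it in space.

\subsection{Constructing Odd Quadrangulations}

\begin{lemma}{\bf (Filling the Faces)}\label{lem:fill}
Every graph with a parity embedding is an induced subgraph of an odd
quadrangulation.
\end{lemma}

\begin{pf}
Add non-crossing arcs between vertices, allowing loops, until every face is
an open disk. An arc from $u$ to $w$ has a lift which starts at $u^+$.
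Subdivide the arc into three edges if that lift ends at $w^-$, and into four
if it ends at $w^+$. We obtain a simple connected graph with a parity
embedding. Since its faces are disks, it contains a one-sided cycle, which is
odd.

The boundary walk $w_1\ldots w_{2k}$ of a face lifts to a closed walk, so
its length is indeed even, and $k\ge2$. Inside the face draw a new cycle
$z_1\ldots z_{2k}$ and the edges $z_iw_i$. Inside that cycle join a new
vertex to $z_2,z_4,\ldots,z_{2k}$. When this is done in every face, all
faces are bounded by $4$-cycles and the graph is still simple. Every new
edge has a new endpoint.
\end{pf}

Let $a,b$ be distinct neighbors of a vertex $v$ in an odd quadrangulation,
and write $\rho_v=(a,L,b,R)$, where the lists $L$ and $R$ may be empty. To
{\it split} $v$, cut the surface along the path $avb$ and insert a new face
with boundary $a\,v_L\,b\,v_R$. The rotations change as follows:
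\begin{itemize}
\item $\rho_{v_L}=(a,L,b)$ and $\rho_{v_R}=(b,R,a)$;
\item at the vertices of $L$, $v$ is replaced by $v_L$, and at those of $R$
by $v_R$;
\item in $\rho_a$, $v$ is replaced by $v_R,v_L$, and in $\rho_b$ by
$v_L,v_R$.
\end{itemize}
To check the last rule, draw $a^-$ above $v^+$ and $b^-$ below it, so that
$v_L^+$ is on the left. In ccw order around $a^-$ we meet $v_L^+$ and then
$v_R^+$, and $\rho_a$ is the reverse order. The case of $b$ is symmetric.

When $L$ is empty, the split adds a vertex of degree $2$. When $L$ has one
element, it removes an edge and adds a vertex of degree $3$. These are our
counterparts of the two Henneberg steps. That $K_4$ is the only irreducible
odd quadrangulation is due to Negami and Nakamoto~\cite{nn}. Here is a short
proof.

\begin{lemma}{\bf (The Topological Lemma)}\label{lem:topo}
Every odd quadrangulation with more than four vertices is obtained by
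splitting a vertex of a smaller one.
\end{lemma}

\begin{pf}
Call the diagonal $xy$ of a face $xayb$ {\it free} if $x$ and $y$ are not
adjacent and have no common neighbors except $a$ and $b$. Collapse the face
along a free diagonal, identifying $x$ with $y$, $xa$ with $ya$, and $xb$
with $yb$. The new graph is simple, and it is not bipartite because odd
closed walks survive. No other face contains both $x$ and $y$: it would have
the same boundary $xayb$, and the two faces would form a sphere. So the
result is an odd quadrangulation, and the inverse operation is a split. It
remains to find a free diagonal.

There are $2n-2$ edges, so some vertex has degree $2$ or $3$. Every diagonal
at a vertex of degree $2$ is free. Assume then that all degrees are at least
$3$, and let $x$ have exactly the neighbors $a,b,c$. Write its faces as
\begin{equation}\label{eq:three}
x\,b\,a'c,\qquad x\,c\,b'a,\qquad x\,a\,c'b .
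\end{equation}
The vertices $a',b',c'$ are distinct: $a'=c'$, for example, would force $b$
to have degree $2$.

Suppose that none of $xa',xb',xc'$ is free. Then either $a'=a$, or $a'$ is
adjacent to all of $a,b,c$; likewise for $b'$ and $c'$. The second
alternative occurs at most once, since otherwise the lift would contain
$K_{3,3}$. So we may assume $a'=a$ and $b'=b$, and then $x,a,b,c$ span a
$K_4$. If $c'\ne c$, the five vertices $x,a,b,c,c'$ span nine edges, against
Lemma~\ref{lem:count}. If $c'=c$, each edge of this $K_4$ lies on two of the
faces (\ref{eq:three}). These faces then make up the whole surface, and
$n=4$.
\end{pf}

\subsection{Splitting a Vertex in Space}

The use of an independent framework to pull apart two copies of a vertex
goes back to Whiteley~\cite{whiteley}. Here we must also keep the edge
lengths equal, shorten all the discarded diameters, and preserve the
orientations (\ref{eq:compatible}).

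\begin{lemma}{\bf (The Geometric Lemma)}\label{lem:geom}
Let $Q'$ be obtained by splitting a vertex of an odd quadrangulation $Q$. If
$Q$ has a compatible realization, then so does $Q'$.
\end{lemma}

\begin{pf}
Let $p$ be a compatible realization of $Q$, translated so that $p_v=0$, and
let $\rho_v=(a,L,b,R)$ describe the split. Put $A=p_a$, $B=p_b$ and
$\delta=B\times A$. The unit vectors $A$ and $B$ are distinct and at
distance at most $1$, so $\delta\neq0$. By compatibility,
\begin{equation}\label{eq:sides}
\begin{aligned}
\ip{\delta}{p_l}&=\det(A,p_l,B)>0 &&\mbox{for } l\in L,\\
\ip{\delta}{p_r}&=-\det(B,p_r,A)<0 &&\mbox{for } r\in R .
\end{aligned}
\end{equation}

{\it Edges.} For a configuration $q$ near $p$ and a small number $t$, place
$v_L$ at $q_L=q_v$. Place $v_R$ at the point $q_R$ obtained by rotating
$q_v$ about the line $q_aq_b$ through the angle $\kappa t$. At $q=p$ and
$t=0$ the velocity of this rotation is perpendicular to $A$ and $B$. We fix
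the constant $\kappa\ne0$ so that the velocity equals $\delta$.

Impose one equation for each edge of $Q$: for an edge $vr$ with $r\in R$
require $|q_R-q_r|^2=1$, and for every other edge $xy$ require
$|q_x-q_y|^2=1$. At $t=0$ these are the edge equations of $Q$. By
Lemma~\ref{lem:indep} and the implicit function theorem they have a smooth
solution $q(t)$ with $q(0)=p$. The rotation preserves distances to $q_a$ and
$q_b$, so every edge of $Q'$ has length $1$. Since $q_R=q_L$ at $t=0$ for
every $q$, we have
\[
q_R-q_L=t\delta+O(t^2).
\]
From now on $t$ is positive and small. Then all the points are distinct.

{\it Non-edges.} The only non-edges of $Q'$ which have length $1$ at $t=0$
are $v_Rl$ for $l\in L$ and $v_Lr$ for $r\in R$. From
$|q_L-q_l|=|q_R-q_r|=1$ we get
\begin{align*}
|q_R-q_l|^2&=1-2t\ip{\delta}{p_l}+O(t^2),\\
|q_L-q_r|^2&=1+2t\ip{\delta}{p_r}+O(t^2).
\end{align*}
Both are less than $1$ by (\ref{eq:sides}). The other non-edges stay shorter
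than $1$ by continuity. So we have a realization of $Q'$.

{\it Orientations.} Each determinant (\ref{eq:compatible}) for $Q'$ tends to
one for $Q$, and so is positive, unless both $v_L$ and $v_R$ are among the
three neighbors. That happens only at $a$ and at $b$. At $a$ the triple is
$(v_R,v_L,x)$, where $x\ne v$ is a neighbor of $a$ in $Q$. With $X=p_x\ne0$,
\begin{align*}
\det(q_R-q_a,\;q_L-q_a,\;q_x-q_a)
 &=t\det(\delta,-A,X-A)+O(t^2)\\
 &=t\bigl(\ip BX-\ip AB\ip AX\bigr)+O(t^2).
\end{align*}
Since $|X-A|=1$ and $|X-B|\le1$, (\ref{eq:basic}) gives
$\ip AX=\frac12|X|^2$ and $\ip BX\ge\frac12|X|^2$. The coefficient of $t$ is
therefore at least
\[
\tfrac12|X|^2\bigl(1-\ip AB\bigr)>0 .
\]
At $b$ the triple is $(v_L,v_R,x)$. Exchanging $a$ with $b$ and $L$ with $R$
reverses $\delta$, so the same computation applies.
\end{pf}

\begin{pfof}{Theorem~\ref{thm:quad}}
By Lemmas~\ref{lem:topo} and~\ref{lem:geom} only $K_4$ remains. Name its
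vertices so that $w^-a^+v^-b^+$ is a ccw face. Then (\ref{eq:face})
determines all the rotations:
\[
\rho_a=(v,w,b),\quad \rho_v=(a,b,w),\quad \rho_b=(w,v,a),\quad
\rho_w=(b,a,v).
\]
Compatibility asks that the quadruples $avwb$, $vabw$, $bwva$ and $wbav$ be
positively oriented. They are even permutations of one another, so one of
the two orientations of the regular unit tetrahedron works.
\end{pfof}

\begin{pfof}{Theorem~\ref{thm:main}}
Necessity is Lemma~\ref{lem:embed}. For sufficiency, extend the graph by
Lemma~\ref{lem:fill}, realize the extension by Theorem~\ref{thm:quad}, and
delete the added points.
\end{pfof}

\topic{Algorithmic analysis.}

\begin{cor}
Diameter graphs in $\R^3$ can be recognized in polynomial time.
\end{cor}

\begin{pf}
A bipartite graph has a parity embedding if and only if it is planar. If $G$
is not bipartite, choose an odd cycle $C$. Its preimage $\tilde C$ in
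$\tilde G$ is a single cycle. A {\it bridge} of $\tilde C$ is a chord, or a
component of $\tilde G-V(\tilde C)$ together with its edges to $\tilde C$.
The involution $\sigma:v^\pm\mapsto v^\mp$ permutes the bridges.

In a centrally symmetric embedding the antipodal map exchanges the two disks
bounded by $\tilde C$. So $\sigma$ fixes no bridge, and one can choose a
bridge from each pair $\{\beta,\sigma\beta\}$ so that all chosen bridges fit
into a disk bounded by $\tilde C$. Conversely, given such a choice, draw
$\tilde C$ with equal spacing on the equator, the chosen bridges in the
northern hemisphere, and the others at the antipodal positions.

A family of bridges fits into the disk if and only if each subfamily of at
most two does~\cite{ap}, and this is decided by planarity tests. The
existence of a suitable choice is therefore an instance of
$2$-satisfiability.
\end{pf}

\section{Reuleaux Polyhedra}\label{sec:reuleaux}

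We now read off the faces of the intersection of balls from the rotations.
For extremal sets this is the structure found by Kupitz, Martini and
Perles~\cite{kmp}. We derive it in a form which also serves
Section~\ref{sec:spaces}.

Let $p$ be a compatible realization of a graph with all degrees at least
$2$. Let $K$ be the intersection of the unit balls centered at its points,
$S_a$ the unit sphere centered at $p_a$, and $F_a=K\cap S_a$. The facet
$F_a$ is an intersection of finitely many caps of $S_a$, each smaller than a
hemisphere, and it contains at least two points. So it is a strictly convex
spherical disk bounded by circular arcs. Its boundary consists of those of
its points which lie on a second sphere. The points of $p$ in $F_a$ are the
neighbors of $a$, and they all lie on the boundary. We orient $\partial F_a$
ccw as seen from outside. By (\ref{eq:compatible}) it visits the neighbors
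in the order $\rho_a$.

\begin{lemma}\label{lem:arc}
Let $v$ be a neighbor of $a$ and $b=\rho_v(a)$. The boundary of $F_a$ leaves
$p_v$ along the circle $S_a\cap S_b$, in the direction
$u_{va}\times u_{vb}$, and no third sphere contains this circle. Follow the
boundary to the first subsequent point $y$ which belongs to $p$ or lies on a
third sphere. If $y=p_w$, then $w^-a^+v^-b^+$ is a ccw face of the lift.
\end{lemma}

\begin{pf}
Suppose that $\partial F_a$ leaves a point $z$ along a sphere $S_c$, with
tangent vector $h$. Then $h$ is perpendicular to $p_a-z$ and $p_c-z$. The
facet lies to the left, so $(z-p_a)\times h$ points into the ball around
$p_c$. This means that
\begin{equation}\label{eq:tangent}
h \mbox{ is a positive multiple of } (p_a-z)\times(p_c-z).
\end{equation}
Take $z=p_v$. As the arc stays in $K$, we have $\ip h{u_{vx}}\ge0$, that is,
$\det(u_{va},u_{vc},u_{vx})\ge0$, for every neighbor $x$ of $v$. By
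(\ref{eq:compatible}) no $x$ lies between $a$ and $c$ in $\rho_v$. Hence
$c=b$. This applies to every sphere other than $S_a$ containing the arc, so
there is no third one.

If $y=p_w$, then $w=\rho_a(v)$. The arc from $p_v$ to $p_w$ also lies on
$\partial F_b$, which by (\ref{eq:tangent}) runs through it in the opposite
direction. So $v=\rho_b(w)$, and the first part gives $a=\rho_w(b)$. These
are the relations (\ref{eq:face}).
\end{pf}

For an odd quadrangulation $Q$, let $M(Q)$ be the map on the sphere formed
by the diagonals $v^-w^-$ of all faces $w^-a^+v^-b^+$ of $\tilde Q$. It has
one face around each $a^+$, and it may have parallel edges.

\begin{theorem}\label{thm:faces}
Let $p$ be a compatible realization of an odd quadrangulation $Q$. Every
point of $K$ on three or more spheres is a point of $p$. The points $p_v$,
the boundary arcs between them and the facets $F_a$ form a map on
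$\partial K$ isomorphic to $M(Q)$, where $p_v$ corresponds to $v^-$ and
$F_a$ to the face around $a^+$.
\end{theorem}

\begin{pf}
Adding a new point of $K$ to $p$ gives a realization of a graph with $n+1$
vertices. It has at most $2n$ edges, so the new point lies on at most two
spheres. Hence every arc in Lemma~\ref{lem:arc} ends at a point of $p$. The
side of $F_a$ from $p_v$ to $p_w$ is thus shared with $F_b$, where
$w^-a^+v^-b^+$ is the face of $\tilde Q$ following $v^-$ around $a^+$. The
facets cover $\partial K$ and have disjoint interiors, and we have just seen
that they are glued in the same way as the faces of $M(Q)$.
\end{pf}

Together with Theorem~\ref{thm:quad} and Lemmas~\ref{lem:count}
and~\ref{lem:embed}, this shows that the maps arising from extremal sets are
exactly the maps $M(Q)$.

\medskip
\begin{pfof}{Theorem~\ref{thm:reuleaux}}
Let $M$ be the given graph. Its vertex--face incidence graph is a simple
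quadrangulation of the sphere, with one face for each edge of $M$. Write
$v^-$ for the vertex $v$ and $v^+$ for the face $\tau(v)$. By strong
self-duality the incidence graph is the double $\tilde Q$ of the simple
graph $Q$ in which $u$ is adjacent to $v$ when $u\in\tau(v)$.

In a $3$-connected plane graph, two faces with two common vertices meet in
the edge joining these vertices. So every $4$-cycle of $\tilde Q$ bounds a
face, and the involution $v^\pm\mapsto v^\mp$ permutes the faces. It fixes
no vertex. It fixes no edge or face either, because $v^+$ and $v^-$ are
never adjacent. It therefore extends to an involution of the sphere without
fixed points, whose quotient is $\PP$. This embeds $Q$ as an odd
quadrangulation with $M(Q)=M$.

Take a compatible realization from Theorem~\ref{thm:quad}. All degrees of
$Q$ are at least $3$, so by Theorem~\ref{thm:faces} the vertices of $K$ are
exactly the points $p_v$. Thus $K$ is a Reuleaux polyhedron with graph $M$,
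and $F_v$ corresponds to $\tau(v)$.
\end{pfof}

\section{Realization Spaces}\label{sec:spaces}

For a graph $G$ with a parity embedding and all degrees at least $2$, let
$\mathcal X(G)$ be the space of compatible realizations modulo
orientation-preserving isometries. These act freely and properly, because no
such realization is collinear. By Lemma~\ref{lem:indep}, $\mathcal X(G)$ is
a smooth manifold. For an odd quadrangulation its dimension is
$3n-(2n-2)-6=n-4$. Recall that the {\it odd girth} is the length of a
shortest odd cycle.

\begin{theorem}\label{thm:spaces}
Let $Q$ and $Q_0$ be odd quadrangulations with the same odd girth and with
$n\ge n_0$ vertices. Then $\mathcal X(Q)$ is diffeomorphic to
$\mathcal X(Q_0)\times\R^{n-n_0}$. In particular, if $Q$ contains a triangle,
then $\mathcal X(Q)$ is diffeomorphic to $\R^{n-4}$.
\end{theorem}

The proof is modeled on Steinitz's reduction of convex polyhedra by
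triangle--star moves~\cite{steinitz}. We first examine the removal of a
vertex of small degree.

\begin{lemma}\label{lem:remove}
Let $x$ be a vertex of an odd quadrangulation $Q$, and let $H=Q-x$.
\begin{itemize}
\item[(i)] If $x$ has degree $2$, then $H$ is an odd quadrangulation and
$\mathcal X(Q)\cong\mathcal X(H)\times\R$.
\item[(ii)] If $x$ has degree $3$ and all degrees in $H$ are at least $2$,
then restriction is a diffeomorphism $\mathcal X(Q)\to\mathcal X(H)$.
\end{itemize}
In both cases $Q$ and $H$ have the same odd girth.
\end{lemma}

\begin{pf}
Any two neighbors of $x$ lie on a common face with $x$. So a walk through
$x$ can be rerouted through the fourth vertex of such a face without
changing its length. This proves the last statement, and shows that
$\tilde H$ is connected. Now fix a compatible realization $p$ of $H$, with
its body $K$ and facets $F_a$.

(i) Deleting $x$ is the collapse along a free diagonal, so $H$ is an odd
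quadrangulation. Let $w^-a^+v^-b^+$ be the face of $\tilde H$ which contained
$x^-$. A position for $x$ extends $p$ compatibly exactly when it lies in
$K$, on $S_a$ and $S_b$ only, and between $p_v$ and $p_w$ in the required
orders along $\partial F_a$ and $\partial F_b$. By Theorem~\ref{thm:faces}
these positions form the open arc belonging to that face. The circle, its
orientation and the ends of the arc depend smoothly on $p$. The fraction of
the arc traversed is the extra coordinate, with values in $(0,1)$.

(ii) The face of $\tilde H$ which contained $x^-$ is a hexagon. Let
$x^-a^+v^-b^+$ be a ccw face of $\tilde Q$, and follow $\partial F_a$ from
$p_v$ to the point $y$ of Lemma~\ref{lem:arc}. In $\tilde H$ the face which
follows $v^-$ around $a^+$ is the hexagon. So $y$ is not a point of $p$, and
it lies on at least three spheres.

Adding $y$ to $p$ therefore gives an extremal set. It is a compatible
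realization of an odd quadrangulation $Q^*$ in which $y$ has degree $3$.
The rotations of $Q^*$ restrict to those of $H$, since both are determined
by (\ref{eq:compatible}), and $y$ is the successor of $v$ at $a$. Hence
$y^-$ lies in the hexagon and divides it into three quadrilaterals. It is
thus joined to the three positive corners, and $Q^*=Q$.

The extension is unique. In any compatible extension,
Theorem~\ref{thm:faces} and Lemma~\ref{lem:arc} show that $p_x$ is the first
point on a third sphere along $S_a\cap S_b$, starting from $p_v$ in the
direction $u_{va}\times u_{vb}$. That point is $y$. Finally, the three
spheres meet transversally at $y$ by (\ref{eq:compatible}), so $y$ depends
smoothly on $p$.
\end{pf}

Suppose that all degrees of $Q$ are at least $3$ and that $x$ has degree
$3$, with faces (\ref{eq:three}). To {\it flip} $x$, replace it by a new
vertex joined to $a',b',c'$. These three vertices are distinct, so the
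result $Q'$ is again an odd quadrangulation. Lemma~\ref{lem:remove}(ii),
applied to $Q$ and to $Q'$, shows that a flip preserves both $\mathcal X$ and
the odd girth.

We use two results on closed curves in general position. A {\it triangle
move} slides one side of a triangular region across the opposite crossing.
\begin{itemize}
\item (De Graaf and Schrijver~\cite{gs}.) By triangle moves and removals of
empty monogons and digons, any system of closed curves on a compact surface
can be brought into a position in which each curve, and each pair of curves,
has the fewest crossings permitted by the free homotopy classes.
\item (Ringel~\cite{ringel}; see \cite[Section~6.4]{om}.) Up to homeomorphism,
any two simple arrangements of $k$ pseudolines in $\PP$ are connected by
triangle moves. Here the pseudolines are simple one-sided curves, any two of
which cross exactly once, with no triple points.
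\end{itemize}

\begin{pfof}{Theorem~\ref{thm:spaces}}
The dual graph of $Q$ is $4$-regular and connected. Going straight at each
crossing decomposes it into closed curves. Regions with $d$ corners
correspond to vertices of degree $d$, and triangle moves correspond to
flips.

Follow the moves given by the first result until a vertex of degree $2$
appears. Up to that moment all degrees are at least $3$, so all the moves
are flips. Delete that vertex, using Lemma~\ref{lem:remove}(i), and start
again. The process ends with an odd quadrangulation $A$ whose curves are in
minimal position. It has the same odd girth as $Q$, and
\[
\mathcal X(Q)\cong\mathcal X(A)\times\R^{\,n-|V(A)|}.
\]

In minimal position on $\PP$, every curve is simple, contractible curves
meet no others, and two one-sided curves cross once. Our system is connected
and has at least three crossings, so it is a simple arrangement of $k\ge3$
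pseudolines. A one-sided cycle of $A$ crosses each of them. A closed curve
running alongside one pseudoline can be chosen to cross each of them exactly
once. So the odd girth of $A$ is $k$.

The arrangements obtained from $Q$ and $Q_0$ therefore have the same number
of pseudolines. By Ringel's theorem they are connected by triangle moves.
These moves are flips, since a simple arrangement of at least three
pseudolines has no region with fewer than three corners. A homeomorphism of
$\PP$ at most reverses all rotations, which corresponds to a reflection of
$\R^3$. This proves the first statement. For the second take $Q_0=K_4$,
whose realization space is a point.
\end{pfof}

\section{Conclusions and Open Problems}\label{sec:open}

Parity embeddability is the only obstruction to being a diameter graph in
$\R^3$, and strong self-duality is the only obstruction for a $3$-connected
plane graph to come from a Reuleaux polyhedron. Several related questions
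are not answered by our proofs.

\topic{Larger odd girth.} Theorem~\ref{thm:spaces} leaves one manifold, of
dimension $\binom k2-3$, for each odd $k\ge5$. It is non-empty by
Theorem~\ref{thm:quad}, but we have not determined its topology.

\begin{open}
Is $\mathcal X(Q)$ a cell for every odd quadrangulation $Q$?
\end{open}

\topic{Quality of the realization.} Each split places two points very close
together, and the induction takes no account of automorphisms.

\begin{open}
Does every diameter graph in $\R^3$ with $n$ vertices have a realization in
which all distances are at least $n^{-O(1)}$? Can a Reuleaux polyhedron
always be chosen so that every automorphism of its graph which commutes with
$\tau$ is induced by an isometry?
\end{open}

\topic{Higher dimensions.} In $\R^4$ all complete bipartite graphs are
diameter graphs, so the edge count and the Independence Lemma both fail.

\begin{open}
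What is the complexity of recognizing diameter graphs in $\R^4$?
\end{open}

\end{document}
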